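# Optimal Rigidity Theorems for Sasakian Manifolds with Constant Pseudo-Hermitian Scalar Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal pinching constant for the Chern–Moser tensor of a compact Sasakian pseudo-Einstein manifold with positive scalar curvature, in every dimension. It is attained exactly by the manifolds modelled on the circle bundles over the quadric $Q^n$ and over $\mathbb{CP}^1\times\mathbb{CP}^{n-1}$. The same constant is optimal for the CR invariant $L^{n+1}$ norm when $n=2$ or $n\ge 999$. We also prove a sharp integral criterion for the pseudo-Einstein condition, and remove the smallness assumptions from the noncompact $L^{n+1}$ theorems in nonnegative scalar curvature.

## 1. Introduction

The Webster curvature of a Sasakian manifold $M^{2n+1}$, $n\ge2$, splits into the Chern–Moser tensor $C$, the traceless Ricci tensor $E$ and the scalar curvature $\rho$. Pseudo-Einstein manifolds are those with $E=0$, and Sasakian space forms are those with $E=C=0$. We write $|C|^2=\sum|C_{i\bar jk\bar l}|^2$ and $|E|^2=\sum|E_{i\bar j}|^2$. The norms in [DLR] are larger by the factors $2$ and $\sqrt2$, and we convert their constants accordingly.

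Itoh and Kobayashi [IK] proved an isolation theorem for $C$. Dong, Lin and Ren [DLR] obtained rigidity theorems for $E$ and $C$ in terms of the CR Yamabe constant $\lambda(M)$; Kähler versions appear in [CDLR]. In particular, a compact Sasakian pseudo-Einstein manifold with $\rho>0$ is a space form if
$$\sup|C|<\frac{\sqrt{n^2-1}}{3(n^2-2)}\,\rho\qquad\text{or}\qquad \|C\|_{L^{n+1}}<\frac{\sqrt{n^2-1}}{3(n^2-2)}\,\lambda(M),$$
with smaller constants in the second condition for $n=2,3$. Branca and Kröncke [BK] improved the constants of [IK]. For Kähler–Einstein manifolds they also gave a sharp inequality involving the cubic term of the Weitzenböck formula, but their bound for that term by $|C|^3$ is the one in [DLR].

**Problem.** Find the optimal pinching conditions which characterize

(i) pseudo-Einstein manifolds among Sasakian manifolds with constant $\rho$;

(ii) space forms among Sasakian pseudo-Einstein manifolds.

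Let $[w]_p=(\mathrm{Vol}(M)^{-1}\int_M|w|^p)^{1/p}$ and
$$\kappa_n=\frac1n\sqrt{\frac{(n-1)(n+2)}{n(n+1)}} .$$
For large $n$, this is about three times the constant above. Our results are the following.

1. For Problem (i), we give a sharp $L^{n+1}$ condition on compact manifolds in every dimension. On complete noncompact manifolds with $\rho\ge0$ and $\lambda(M)>0$, the condition $E\in L^{n+1}$ alone forces $\rho=0$ and $E=0$. If also $C\in L^{n+1}$, then $M$ is covered by the Heisenberg group (Section 4).
2. For Problem (ii), let $\rho>0$ and $[C]_p\le\kappa_n\rho$, where $3\le p\le\infty$ if $n=2$, and $\max\{n+1,1000\}\le p\le\infty$ if $n\ge3$. Then $M$ is transversally modelled on $\mathbb{CP}^n$, $Q^n$ or $\mathbb{CP}^1\times\mathbb{CP}^{n-1}$. On the last two, $|C|\equiv\kappa_n\rho$ (Section 5).

Thus the pointwise form of Problem (ii) is solved in all dimensions, and the $L^{n+1}$ form for $n=2$ and $n\ge999$. For $3\le n\le998$ we do not reach the optimal $L^{n+1}$ constant. There we obtain $2/(3n)$, which is within a factor $3/2$ of it. Negative scalar curvature is not treated.

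The case $n=2$ parallels the theorem of Gursky and LeBrun [GL]. For $n\ge3$, a bound for the cubic term by $|C|^3$ cannot give $\kappa_n$, because the extremal tensor for $n=2$, extended by zero, has a larger cubic term than both models. We compensate for this excess by a $(1,1)$-form $F$, quadratic in $C$, and estimate $F$ by Hodge theory. The use of a second integral identity for a quadratic covariant also occurs in submanifold geometry [LSY]. Testing the Euler–Lagrange equation of an algebraic extremal against eigenvectors is in the spirit of [Lu]. The same two models are extremal in the volume gap theorem of Li, Miao and Zhang [LMZ], which we do not use.

## 2. Pseudo-Hermitian Geometry

All manifolds are connected. Locally, the quotient of $M$ by the characteristic flow is Kähler, and its curvature is the Webster curvature. Tensors pulled back from these quotients are called basic. On compact $M$, integration by parts, the Hodge decomposition and the Kähler identities hold for basic forms [EK].

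We write $\nabla,\bar\nabla$ for the horizontal derivatives of types $(1,0),(0,1)$, and put $\Box=\frac12\Delta_b$ and $\mu=\rho/n$. Then
$$\lambda(M)=\inf_{0\neq w\in C_c^\infty}\ \|w\|_{L^{2+2/n}}^{-2}\int_M\Big(\frac{4(n+1)}n|\nabla w|^2+\rho w^2\Big).$$
For compact $M$, let $\lambda_b(M)\ge\lambda(M)$ be the infimum over basic functions. We fix the constants
$$c=\frac{(n-1)(n+2)}{n(n+1)},\qquad m=c^{-1/2},\qquad k=\frac{n-2}{\sqrt{n(n-1)}},\qquad \ell=\frac{nm}{n+1}.$$
Note that $\kappa_n\rho=\mu/m$, and that $\ell^2\le c$, strictly if $n\geq3$.

Let $V=\mathbb C^n$ and let $\pi$ be the projection of $V\otimes V$ onto $S^2V$. A Kähler curvature tensor is a Hermitian operator $H=\pi H\pi$, with entries $H_{ik}^{jl}=H_{i\bar jk\bar l}$. It is a *Bochner tensor* if its partial trace $\mathrm{tr}_2H$ vanishes. Write $X_0$ for the traceless part of a matrix $X$. The Bochner part of $H$ is
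$$H^\circ=H-\tfrac4{n+2}\,\pi\big((\mathrm{tr}_2H)_0\otimes I\big)\pi-\tfrac{2\,\mathrm{tr}H}{n(n+1)}\,\pi,\tag{2.1}$$
and $|H^\circ|^2=|H|^2-\frac4{n+2}|(\mathrm{tr}_2H)_0|^2-\frac2{n(n+1)}(\mathrm{tr}H)^2$.

A curvature tensor $B$ acts on matrices by $AX=\mathrm{tr}_2(B(I\otimes X))$. If $X_a$ is an orthonormal Hermitian eigenbasis of $A$, then $B=\sum\lambda_aX_a\otimes X_a$. Put
$$\tilde B=\sum\lambda_a^2X_a\otimes X_a,\qquad \check B=\mathrm{tr}_2B^2=\sum\lambda_a^2X_a^2,\qquad F=\check B_0,$$
$$P=2\,\mathrm{tr}A^3-\mathrm{tr}B^3,\qquad Q=2\pi\tilde B\pi-B^2 .$$
The gradient of $P$ is $3Q$. For a Bochner tensor, $AI=0$ and $\mathrm{tr}A=\mathrm{tr}B=0$.

For traceless Hermitian $X$ we have
$$|\mathrm{tr}X^3|\le k|X|^3,\qquad |(X^2)_0|\le k|X|^2.\tag{2.2}$$
The first inequality is Okumura's (see [DLR, Lemma 4.2]). The second follows from it, since a real symmetric trilinear form attains its norm on the diagonal. In particular, $|F|\le k|B|^2$ for Bochner tensors.

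For unit traceless Hermitian $X$ and unit $\phi\in S^2V$, formula (2.1) gives
$$\begin{aligned}|(\pi(X\otimes X)\pi)^\circ|^2&=\tfrac{n+2}{2(n+1)}+\tfrac n{2(n+2)}|(X^2)_0|^2\le\ell^2,\\ |(\phi\phi^*)^\circ|^2&=c-\tfrac4{n+2}|(\mathrm{tr}_2\phi\phi^*)_0|^2\le c.\end{aligned}\tag{2.3}$$

**Lemma 2.1** ([DLR, Sections 4 and 5]). *If $\rho$ is constant and $A$ is the operator of $C$, then*
$$\tfrac12\Box|E|^2=|\nabla E|^2+\tfrac\rho{n+1}|E|^2+\tfrac n{n+2}\mathrm{tr}E^3-\langle AE,E\rangle,\qquad |\nabla|E||^2\le\tfrac n{n+1}|\nabla E|^2 .$$
*If $E=0$, then $\rho$ is constant, $\nabla_kC_{pq}^{jr}$ is symmetric in $k,p,q$, and*
$$\tfrac12\Box|C|^2=|\nabla C|^2+\mu|C|^2-P(C),\qquad |\nabla|C||^2\le\tfrac{n+1}{n+3}|\nabla C|^2 .\tag{2.4}$$

With Einstein constant $\mu$, the quadric has curvature $\mu(\frac2n\pi-\phi\phi^*)$, where $\mathrm{tr}_2\phi\phi^*=I/n$. We say that the positive multiples of $-(\phi\phi^*)^\circ$, for such $\phi$, are *of quadric type*. By (2.3), the quadric has $|C|=\mu/m$. By symmetry and (2.4), a unit tensor of quadric type has $F=0$ and $P=m$.

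**Lemma 2.2** ([BV]). *On a compact Riemannian manifold of dimension $d\geq3$ with $\mathrm{Ric}\ge a>0$, and for $2<q\le\frac{2d}{d-2}$,*
$$[w]_q^2\le[w]_2^2+\frac{(q-2)(d-1)}{da}[dw]_2^2 .$$

A complete Sasakian pseudo-Einstein manifold with $\mu>0$ is D-homothetic to an Einstein manifold with $\mathrm{Ric}=2n$ and $\mu=2n+2$, and so is compact. Lemma 2.2 and Hölder's inequality then give, for basic $w$, $g\ge0$ and $p\ge n+1$,
$$\int gw^2\le[g]_p\int\Big(w^2+\frac{8(n+1)}{(2n+1)(p-1)\mu}|\nabla w|^2\Big).\tag{2.5}$$

**Lemma 2.3.** *Let $M$ be compact and let $f$ be the norm of a smooth basic tensor. Suppose that $\frac12\Box f^2\ge(1+\delta)|\nabla f|^2-qf^2$ where $f>0$, with $\delta>0$ and $q$ continuous. Then $w=\sqrt f$ lies in $W^{1,2}$, and $4\delta\int|\nabla w|^2\le\int qw^2$.*

*Proof.* The function $f_t=\sqrt{f^2+t^2}$ satisfies $f_t\Box f_t\ge\delta|\nabla f_t|^2-qf^2$ everywhere. Divide by $f_t$, integrate, and let $t\to0$. ∎

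## 3. A Sharp Inequality for Bochner Tensors

Let $B$ be a unit Bochner tensor, and let $x>0$ be the largest of the eigenvalues of $A$ and of $-B$. We distinguish two types.

(a) $AX=xX$ with $|X|=1$. Put $U=\pi(X\otimes X)\pi$ and $D=X^2$.

(b) $B\phi=-x\phi$ with $|\phi|=1$. Put $U=-\phi\phi^*$ and $D=\mathrm{tr}_2\phi\phi^*$.

In both cases $D\ge0$, $\mathrm{tr}D=1$ and $x=\langle B,U^\circ\rangle\le\sqrt c$.

Suppose $N$ real numbers $y_i\le x$ satisfy $\sum y_i=0$ and $\sum y_i^2=1$. Expanding $\sum(x-y_i)(y_i+\frac1{Nx})^2\ge0$ gives $\sum y_i^3\le x-\frac1{Nx}$. Applied to $A$ on traceless matrices and to $-B$ on $S^2V$, this yields
$$P\le3x-\frac dx,\qquad d=\frac2{n^2-1}+\frac2{n(n+1)}.\tag{3.1}$$

Write $X_+=\frac12(X\otimes I+I\otimes X)$ for any matrix $X$, and set
$$G=\tfrac12(F_+B+BF_+)^\circ,\qquad r=|F|^2,\qquad u=\langle F,D\rangle,\qquad v=\langle G,U\rangle/x,$$
$$a=\langle Q,U\rangle-x^2,\qquad b=\frac{(n+2)^2}{(n+1)(n+4)} .$$
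On the space of Bochner tensors, the gradient of $r$ is $4G$.

The self-adjoint operator $H\mapsto\frac12(F_+H+HF_+)^\circ$ on this space has quadratic form $\langle F,\check H_0\rangle$. By (2.2), its norm is at most $k\sqrt r$. Thus $|G|^2\le k^2r$ and $\langle G,B\rangle=r$. Applying Cauchy–Schwarz to the components of $G$ and $U^\circ$ orthogonal to $B$, we get
$$|v-r|\le\sqrt{r(k^2-r)}\ \frac{\sqrt{c-x^2}}x.\tag{3.2}$$

**Lemma 3.1.** *We have $a\le\frac12$. Moreover, for every real $\nu$,*
$$a\le\frac1n-\frac{x^2}{n+2}+\Big(1-\frac\nu b\Big)u+\nu v+\frac{\nu^2r}{(n+2)^2x^2}.\tag{3.3}$$

*Proof.* Let $N$ be a Hermitian matrix.

In type (a), take $X=\mathrm{diag}(e_i)$. Then
$$a=\sum(e_ie_j-e_ie_k)|B_{i\bar jk\bar l}|^2=\mathrm{tr}(BX_+BX_+)-2|X_+B|^2+\langle\check B,D\rangle.$$
Hence
$$a\le\langle\check B,D\rangle-|X_+B|^2=\tfrac14\sum(e_i-e_k)^2|B_{i\bar jk\bar l}|^2\le\tfrac12 .$$
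For $Y=2\pi(X\otimes N)\pi$ we compute
$$\langle X_+B,Y\rangle=\langle AD,N\rangle+x\langle D,N\rangle,\qquad |Y|^2=|N|^2+2\langle D,N^2\rangle+\langle X,N\rangle^2.$$

In type (b), $a=-2\langle\tilde B\phi,\phi\rangle$. Let $\pi_3$ be the projection onto $S^3V$, and define $\Xi,Y:V\to S^3V$ by
$$\Xi w=\pi_3(B\otimes I)(w\otimes\phi),\qquad Yw=\pi_3(Nw\otimes\phi).$$
Expanding $\pi_3$ gives
$$3|\Xi|^2=\langle\check B,D\rangle-a,\quad 3\langle\Xi,Y\rangle=2\langle AD,N\rangle-x\langle D,N\rangle,\quad 3|Y|^2=|N|^2+2\langle D,N^2\rangle.$$

The first of these identities holds for every curvature tensor and every unit $\phi$. Choose a frame with $\phi=\mathrm{diag}(\phi_i)$, $\phi_i\ge0$. Then
$$a=-2\sum\phi_i\phi_jB_{i\bar jp\bar q}\overline{B_{j\bar ip\bar q}}.$$
This quadratic form splits into blocks according to the multiset of the four indices, and each block of $B$ is a curvature tensor. If no index occurs three times, then $\langle\check B,D\rangle=\frac14\sum(\phi_i^2+\phi_j^2+\phi_k^2+\phi_l^2)|B_{i\bar jk\bar l}|^2$ is at most half the squared norm of the block. The block $\{i,i,i,j\}$ has squared norm $4|B_{i\bar ii\bar j}|^2$ and contributes at most $4\phi_i\phi_j|B_{i\bar ii\bar j}|^2$. The block $\{i,i,i,i\}$ contributes a nonpositive amount. So $a\le\frac12$ in this case too.

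Put $\sigma=-1$ in type (a) and $\sigma=2$ in type (b). From $|X_+B-Y|^2\ge0$ and $|\Xi+Y|^2\ge0$, respectively,
$$a\le\tfrac1n+u+2\sigma\langle AD,N\rangle-2x\langle D,N\rangle+|N|^2+2\langle D,N^2\rangle+\langle X,N\rangle^2,$$
where the last term is absent in type (b). Since $\mathrm{tr}_2(F_+B)=\frac12AF$, formula (2.1) gives $xv=xu+\frac\sigma{n+2}\langle AD,F\rangle$.

Now take $N=\frac x{n+2}I+\beta F$ with $\beta=\frac\nu{2(n+2)x}$. The terms quadratic in $\beta$ total at most $4\beta^2r$. Using $1/b=1+n/(n+2)^2$, we obtain (3.3). ∎

**Proposition 3.2.** *Every Bochner tensor satisfies $P\le\frac32|B|^3$. If $n=2$, then $P\le\sqrt{3/2}\,|B|^3$.*

*Proof.* At a maximum of $P$ on the unit sphere, $Q^\circ=PB$. The tensor $Q$ is itself Bochner, since $\mathrm{tr}_2Q=\check B-\check B=0$. Hence $x(P-x)=a\le\frac12$, with $P/3\le x\le1$. If $P>\frac32$, the concave function $x(P-x)$ exceeds $\frac12$ at both endpoints, a contradiction.

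For $n=2$, both $A$ and $B$ are traceless operators on three-dimensional spaces. Okumura's inequality gives $P\le3/\sqrt6$. ∎

**Theorem 3.3.** *For $n\ge3$, every Bochner tensor satisfies*
$$|B|\,P\le m|B|^4+\tfrac32|F|^2 .$$
*Equality holds only if $B$ is zero or of quadric type.*

*Proof.* For $n\ge3$, $b$ is increasing in $n$, $b\ge\frac{25}{28}$ and $bm\le1$. Let $B$ maximize $P-\frac32bm\,r$ on the unit sphere. It suffices to show that $B$ is of quadric type.

The maximum is at least $m$, so the Euler–Lagrange equation reads
$$Q=\tau B+2bm\,G,\qquad \tau=P-2bm\,r\ge m-\tfrac12bm\,r .$$
Put $s=mx\le1$ and $\epsilon=\frac n{(n-1)(n+2)(n+4)}\le\frac1{n(n+1)}$. Pairing the equation with $U$ and using (3.3), we find for every $\nu$
$$H(s):=s(1-s)-\frac{1-s^2}n\le\Big(1-\frac\nu b\Big)u+(\nu-2bs)v+\Big(\frac{bs}2+\frac{\nu^2\epsilon}{bs^2}\Big)r.\tag{3.4}$$
Also, (3.1) gives
$$\tfrac32br\le3s-1-z(s),\qquad z(s)=\frac{6s}{n(n+1)}+\frac ds.\tag{3.5}$$
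Since $d\ge\frac4{n(n+1)}$, the function $z$ is decreasing on $(0,\frac23]$.

For $s\ge\frac12$, take $\nu=b$ in (3.4) and apply (3.2). This gives
$$H(s)\le b\Lambda r+b\Gamma\sqrt{r(k^2-r)},\tag{3.6}$$
where
$$\Lambda=1-\frac{3s}2+\frac\epsilon{s^2},\qquad \Gamma=\frac{(2s-1)\sqrt{1-s^2}}s.$$
Let $s_*=\frac23,\frac35,\frac47$ for $n=3$, $n=4$, $n\ge5$ respectively. We exclude all $s<1$ in three steps.

*Step 1: $s\le\frac12$.* Put $\xi=1-2s$. By (3.5),
$$\xi+br\le\zeta:=\frac13-\frac{22}{3n(n+1)}.$$
Hence $n\ge5$, $\xi\le\frac13$ and $\frac s2+4\epsilon\le\frac5{12}$. Take $\nu=2bs$ in (3.4), and use $u\le\sqrt r\le\frac13+\frac34r$ and $H\ge\frac14-\frac\xi{12}-\frac8{9n}$. Then
$$\frac14-\frac8{9n}\le\frac5{12}(\xi+br)+\frac34\xi r\le\frac{5\zeta}{12}+\frac{3\zeta^2}{16b}\le\frac\zeta2 .$$
This says $3n^2-29n+100\le0$, which is false.

*Step 2: $\frac12\le s\le s_*$.* Put $y=3s-1-z(s_*)$ and $K=1-z(s_*)+8\epsilon$. Then $y\ge\frac32br$ and $0<\Lambda\le\frac12(K-y)$. So (3.6) implies
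$$H-\tfrac12bk^2\Gamma\le\tfrac13y(K-y)\le K^2/12.\tag{3.7}$$

If $n=3$, then $z(s_*)=\frac{23}{24}$, so $s>0.65$ and $y\le\frac1{24}$. Thus $H>0.035$, $\frac12bk^2\Gamma<0.028$ and $\frac13y(K-y)<0.005$. This contradicts (3.7).

If $n\ge4$, then $H'\le\frac14$, $\Gamma'>1.9$ and $bk^2\ge0.3$ on this interval. So the left side of (3.7) is at least its value at $s_*$. For $n=4$ this value is $0.04$, while $K^2/12<0.036$.

For $n\ge5$, the bound $bk^2\le1-\frac{11}{4n}$ shows that the value is at least $0.142-0.392/n$. On the other hand, $z(s_*)\ge\frac{73}{7n(n+1)}$. Hence $K^2/12$ is less than $0.055$ for $n=5$, less than $0.064$ for $n=6$, and less than $\frac1{12}$ for $n\ge7$. Each case contradicts (3.7).

*Step 3: $s_*\le s<1$.* Since $s\ge\frac{n-1}{2n-3}$, we have $H/k^2\ge h:=s(1-s)$. Write $r=k^2\sin^2\vartheta$ with $0\le\vartheta\le\frac\pi2$. Then (3.6) gives
$$h\cos^2\vartheta-b\Gamma\sin\vartheta\cos\vartheta+(h-b\Lambda)\sin^2\vartheta\le0 .$$
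This quadratic form is positive definite, which is a contradiction, provided that
$$\Phi(s):=4s^3(h-b\Lambda)-b^2(2s-1)^2(1+s)>0 .$$
We have
$$\Phi''=-s\big[80s^2-(48+72b)s+24(b+b^2)\big].$$
The bracket has discriminant $2304-768b-2496b^2<0$. So $\Phi$ is concave for $s>0$, and it is enough to check the endpoints.

First, $\Phi(1)=2b(1-b-2\epsilon)>0$, because $n^2-n-4>0$. Next, $\Phi(s_*)/(4s_*^3)$ exceeds $0.011$ for $n=3$ and $0.02$ for $n=4$. For $n\ge5$ it is at least
$$\tfrac{12}{49}-\tfrac17-\tfrac{11}{256}-\tfrac{49}{16}b\epsilon>0,$$
since $b\epsilon<0.0181$.

Therefore $s=1$, that is, $\langle B,U^\circ\rangle=\sqrt c$. By (2.3) we are in type (b), with $D=I/n$ and $B=U^\circ/\sqrt c$. So $B$ is of quadric type. ∎

## 4. Optimal Rigidity of Pseudo-Einstein Manifolds

Put
$$\mathcal V=\frac{|C|}{\kappa_n}+\frac{n(n+1)k}{n+2}|E| .$$

**Theorem 4.1.** *Let $M$ be a compact Sasakian manifold with constant $\rho>0$. If $\|\mathcal V\|_{L^{n+1}}<\lambda_b(M)$, in particular if $\|\mathcal V\|_{L^{n+1}}<\lambda(M)$, then $M$ is pseudo-Einstein.*

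*Proof.* By (2.3), $\langle AE,E\rangle\le\ell|C||E|^2$. Together with (2.2) and Lemma 2.1, this gives
$$\tfrac12\Box|E|^2\ge\Big(1+\frac1n\Big)|\nabla|E||^2-\frac{\mathcal V-\rho}{n+1}|E|^2 .$$
By Lemma 2.3, the function $w=|E|^{1/2}$ satisfies
$$\lambda_b(M)\|w\|^2_{L^{2+2/n}}\le\int\Big(\frac{4(n+1)}n|\nabla w|^2+\rho w^2\Big)\le\int\mathcal Vw^2\le\|\mathcal V\|_{L^{n+1}}\|w\|_{L^{2+2/n}}^2 .$$
Hence $w=0$. ∎

The hypothesis of [DLR, Corollary 4.10] implies $\|C\|_{L^{n+1}}+\|E\|_{L^{n+1}}<\lambda(M)/(n+1)$, which is stronger than ours. For $n=2$, our condition does not involve $E$.

**Example 4.2.** Give $\mathbb{CP}^1\times\mathbb{CP}^{n-1}$ a product of Fubini–Study metrics with Einstein constants $a_1<a_2$, where $a_1/a_2$ is rational and close to $1$. Let $M$ be an associated Sasakian circle bundle.

The tensor $E$ is parallel and is a negative multiple of $\mathrm{diag}(n-1,-1,\dots,-1)$. By symmetry and continuity from the Einstein case, $C$ is a positive multiple of $(\pi(E\otimes E)\pi)^\circ$. So the algebraic estimates above are equalities, and $\mathcal V\equiv\rho$.

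Lemma 2.2 on the base gives $\lambda_b(M)=\rho\,\mathrm{Vol}(M)^{1/(n+1)}$, because $(2n-1)\rho<2n(n+1)a_1$. Thus $\|\mathcal V\|_{L^{n+1}}=\lambda_b(M)$, although $E\neq0$. The bound $\lambda_b(M)$ in Theorem 4.1 is therefore optimal.

The next theorem removes the smallness assumptions from [DLR, Theorems 4.5, 4.6, 4.9, 5.3 and 5.4]. Its volume estimates follow the methods of Carron [Ca], Gallot [Ga] and Petersen–Wei [PW].

**Theorem 4.3.** *Let $M$ be a complete noncompact Sasakian manifold with constant $\rho\ge0$ and $\lambda(M)>0$. If $E\in L^{n+1}$, then $\rho=0$ and $E=0$. If also $C\in L^{n+1}$, then the universal cover of $M$ is D-homothetic to the Heisenberg group.*

*Proof.* Fix $o\in M$ and put $\varphi(R)=R^{-2n-2}\mathrm{Vol}\,B_R(o)$. Testing $\lambda(M)$ with $(R-\mathrm{dist}(o,\cdot))_+$ gives
$$\varphi(R)\ge c_0\,\varphi(R/2)^{n/(n+1)},$$
with $c_0>0$ independent of $o$. This holds for $R\le1$, and for all $R$ if $\rho=0$. Since $\varphi(R)\to\infty$ as $R\to0$, iteration gives $\varphi\ge c_0^{n+1}$ in the same range. So $M$ has infinite volume, and if $\rho=0$ its volume growth is at least $R^{2n+2}$.

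The closure of the characteristic flow in the isometry group is either compact or a closed copy of $\mathbb R$. Suppose it is compact, and let $t$ be the distance to one of its orbits. Then $t$ is basic and proper. Along a minimizing normal geodesic, before the cut point, the Riccati inequality on the local Kähler quotients gives
$$(\Delta t)'+\frac{(\Delta t)^2}{2n-1}\le|E|-\mu .$$
Hence $h=(\Delta t+\sqrt\mu)_+$ satisfies $h'+h^2/(2n)\le|E|$ where $h>0$. The Jacobian $J$ of the normal exponential map satisfies $J'=J\Delta t\le Jh$. Therefore
$$(h^{2n+1}J)'\le\Big((2n+1)|E|h^{2n}-\frac{h^{2n+2}}{2n}\Big)J\le\Big(c_1|E|^{n+1}-\frac{h^{2n+2}}{4n}\Big)J,$$
with $c_1=c_1(n)$. Integrating from a small $t_0>0$ to the cut points, we get $\int_{t>t_0}h^{2n+2}<\infty$.

Let $\mathsf v(R)=\mathrm{Vol}\{t_0<t<R\}$. Integrate $J'=J\Delta t$ and apply Hölder's inequality outside a large compact set. For each $\varepsilon>0$ we obtain a constant $K_\varepsilon$ with
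$$0\le \mathsf v'\le K_\varepsilon+\varepsilon\,\mathsf v^{1-\frac1{2n+2}}-\sqrt\mu\,\mathsf v .$$
So $\mathsf v$ is bounded if $\rho>0$, and $\mathsf v=o(R^{2n+2})$ if $\rho=0$. Both conclusions contradict the first paragraph.

Thus the flow is a proper action of $\mathbb R$, and every ball has infinitely many disjoint translates. A continuous basic function in $L^{n+1}$ must then vanish. Hence $E=0$, and $\rho=0$ since $M$ is noncompact. Likewise, $C\in L^{n+1}$ gives $C=0$, and Tanno's classification [DLR, Lemma 2.5] applies. ∎

## 5. Optimal Rigidity of Sasakian Space Forms

Set $W=\frac{n-2}{n-1}+\frac{1+\sqrt5}2$. We begin with a pointwise estimate.

**Lemma 5.1.** *Let $n\ge3$ and let $B$ be a unit Bochner tensor. Let $\Omega_{ki}^j$ be a unit trace-free tensor, skew in $k,i$. Regard each $\Omega_k$ as a matrix, and put*
$$y=2\sum_k\langle A\Omega_k,\Omega_k\rangle,\qquad \Psi_{kpq}^{jr}=\sum_i\Omega_{ki}^jB_{pq}^{ir}.$$
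*Then the symmetrization $\Psi^s$ of $\Psi$ in $k,p,q$ and in $j,r$ satisfies $6|\Psi^s|^2\le W-y^2$.*

*Proof.* We have $6|\Psi^s|^2=I_0+2I_1+I_2+2I_3$. Here $I_0=|\Psi|^2$, and $I_1,I_2,I_3$ are the inner products of $\Psi$ with its transposes under $(kp)$, $(jr)$ and $(kp)(jr)$.

In any unitary frame, put $\omega_{ki}=\Omega_{ki}^i$, without summation. The entries with a repeated index have total squared norm $2\sum|\omega_{ki}|^2$. Also $\sum_{i\ne k}\omega_{ki}=0$, so $|\omega_{ki}|^2\le\frac{n-2}{n-1}\sum_j|\omega_{kj}|^2$.

Diagonalize $B$ on $S^2V$. Then $I_0+I_2$ is a convex combination of expressions
$$\tfrac12\sum_{k,j,r}|\Omega_{kr}^j\phi_r+\Omega_{kj}^r\phi_j|^2,$$
each written in a frame where the unit eigenvector $\phi$ is diagonal with entries $\phi_i\ge0$. The entries with a repeated index contribute
$$\sum_{k\ne i}(2\phi_i^2+\phi_k^2)|\omega_{ki}|^2\le\frac{n-2}{n-1}\cdot2\sum|\omega_{ki}|^2 .$$
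A triple of distinct indices, say $1,2,3$, contributes $|(\phi_1,\phi_2,\phi_3)\times(\Omega_{23}^1,\Omega_{31}^2,\Omega_{12}^3)|^2$. This is at most half the squared norm of the corresponding entries. Thus $I_0+I_2\le\frac{n-2}{n-1}$.

Next put $\Theta_{il}^q=(A\Omega_i)_l^q$, and let $\Theta^-$ be its skew part in $i,l$. Regrouping the factors gives
$$I_3=\sum\Theta_{il}^q\overline{\Theta_{li}^q}=|\Theta|^2-2|\Theta^-|^2 .$$
Since $\langle\Theta^-,\Omega\rangle=y/2$, we get $2I_3\le2|\Theta|^2-y^2$.

Finally, use $B=\sum\lambda_aX_a\otimes X_a$. Then $2I_1+2|\Theta|^2$ is a convex combination of expressions
$$-2\sum_{k,i,j}e_ke_i|\Omega_{ki}^j|^2+2\sum_k\Big|\sum_{i\ne k}e_i\omega_{ki}\Big|^2,$$
each written in a frame where $X_a=\mathrm{diag}(e_i)$. The second sum is at most $2\sum(1-e_k^2)|\omega_{ki}|^2$. So each $|\Omega_{ki}^j|^2$ receives a weight of at most
$$\max_{e_k^2+e_i^2\le1}\big(1-e_k^2-2e_ke_i\big)=\tfrac{1+\sqrt5}2 .$$
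Adding the three estimates proves the lemma. ∎

In the next lemma and theorem, $M$ is a compact Sasakian pseudo-Einstein manifold with $n\ge3$. We normalize $\mu=m$ by a D-homothety and write $f=|C|$. We assume
$$[f]_p\le1\quad\text{for some finite } p\ge\max\{n+1,1000\}.\tag{5.1}$$
Put $g=\max\{f,1\}$ and $\delta=0.0046$. Since $[g]_p\le2^{1/p}$ and $1\le m\le1.1$, inequality (2.5) gives, for basic $w$,
$$\int fw^2\le\int(w^2+\delta|\nabla w|^2),\qquad \int gw^2\le\int(1.001\,w^2+\delta|\nabla w|^2).\tag{5.2}$$
We identify Hermitian matrices with real $(1,1)$-forms, and write $\|\cdot\|$ for the $L^2$ norm.

**Lemma 5.2.** *Assume (5.1). If $M$ has no nonzero primitive harmonic basic $(1,1)$-form, then $F=\check C_0$ satisfies*
$$\|F\|^2\le\frac2{3.09}\|f\nabla C\|^2+\frac14\|\nabla f^2\|^2 .$$

*Proof.* We have
$$\nabla_k\check C_i^j=(\nabla_kC_{ir}^{pq})C_{pq}^{jr}+C_{ir}^{pq}\nabla_kC_{pq}^{jr}.\tag{5.3}$$
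The tensor $\nabla C$ is trace-free and symmetric in its lower indices. Hence $\nabla_j\check C_i^j=\frac12\nabla_if^2$, and $\nabla_jF_i^j=\frac{n-2}{2n}\nabla_if^2$.

Solve $\Box\psi=\frac{n-2}{2(n-1)}(f^2-[f]_2^2)$ for a basic function $\psi$, and let $F_1=(\psi_{i\bar j})_0$. Then $F_2=F-F_1$ is primitive, coclosed and orthogonal to $F_1$. The Bochner formula $\|\Box w\|^2=\|\nabla\nabla w\|^2+\mu\|\nabla w\|^2$ shows that the first positive basic eigenvalue of $-\Box$ is at least $\mu\geq1$. Therefore
$$\|F_1\|^2=\frac{n-1}n\|\Box\psi\|^2=\frac{k^2}4\big\|f^2-[f]_2^2\big\|^2\le\frac14\|\nabla f^2\|^2 .$$

By hypothesis, $F_2$ is orthogonal to the harmonic forms. Apply the Green operator of $\Delta_\partial$ to $F_2$, and then apply $\partial$. By the Kähler identities, this produces a primitive basic $(2,1)$-form $\eta$ with $\partial\eta=0$ and $\partial^*\eta=F_2$. The difference $\check C-F_2$ is a closed form plus a function times the Kähler form. Hence
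$$\|F_2\|^2=(\partial\check C,\eta)=(\Delta_\partial\eta,\eta).$$

Let $\Omega$ be the component tensor of $\eta$ divided by $\sqrt2$, so that $|\Omega|=|\eta|$. Define $y$ as in Lemma 5.1, using $C/f$ and $\Omega/|\Omega|$, and put $y=0$ where either tensor vanishes.

The Bochner–Kodaira formula on $(2,1)$-forms has curvature term $2\mu|\Omega|^2-2\sum_k\langle A_R\Omega_k,\Omega_k\rangle$, where $A_R$ is the operator of the full curvature. On traceless matrices, $A_R=A+\frac\mu{n+1}$. Thus
$$\|F_2\|^2=\|\nabla\Omega\|^2+\int(2\ell-fy)|\Omega|^2.\tag{5.4}$$
The first term of (5.3) is symmetric in $k,i$, so it does not contribute to $\partial\check C$. Lemma 5.1 therefore gives
$$\|F_2\|^2\le\frac1{\sqrt3}\|f\nabla C\|\,\mathcal J^{1/2},\qquad \mathcal J=\int(W-y^2)|\Omega|^2.\tag{5.5}$$

Put $L=1.03\,W+1/1.03$. Since $W-y^2\ge0$,
$$1.03(W-y^2)+2fy\le g\big(1.03(W-y^2)+2|y|\big)\le Lg.\tag{5.6}$$
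We claim that $4\ell-W-1\ge0.08$. For $n=3,\dots,7$, the left side exceeds $0.16$, $0.088$, $0.082$, $0.09$, $0.11$ respectively. For $n\ge8$, the claim follows from $\ell\ge n/(n+1)$. Consequently $L\le4\ell-0.03$ and $L<3.7$.

The Ricci identity gives $\|\bar\nabla\Omega\|^2=\|\nabla\Omega\|^2+m\|\Omega\|^2$. As $2|\nabla|\Omega||\le|\nabla\Omega|+|\bar\nabla\Omega|$, we obtain $\|\nabla|\Omega|\|^2\le\|\nabla\Omega\|^2+\frac m2\|\Omega\|^2$. So (5.2) yields
$$L\int g|\Omega|^2\le4\ell\|\Omega\|^2+2\|\nabla\Omega\|^2 .$$
With (5.4) and (5.6), this gives $1.03\,\mathcal J\le2\|F_2\|^2$. Substituting into (5.5), we get $\|F_2\|^2\le\frac2{3.09}\|f\nabla C\|^2$. ∎

**Theorem 5.3.** *Let $M^{2n+1}$, $n\ge3$, be a compact Sasakian pseudo-Einstein manifold with $\rho>0$. Suppose that*
$$[C]_p\le\kappa_n\rho\qquad\text{for some } p \text{ with }\max\{n+1,1000\}\le p\le\infty .$$
*Then one of the following holds.*

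1. *$C=0$, and the universal cover of $M$ is D-homothetic to $S^{2n+1}$.*
2. *$|C|\equiv\kappa_n\rho$, and the universal cover of $M$ is D-homothetic to the simply connected homogeneous Sasaki–Einstein circle bundle over $Q^n$ or over $\mathbb{CP}^1\times\mathbb{CP}^{n-1}$.*

*Proof.* Since $[C]_p$ is nondecreasing in $p$, we may assume (5.1).

Suppose first that there is a nonzero primitive harmonic basic $(1,1)$-form $X$, which we may take to be real. The Bochner formula, (2.3) and (5.2) give
$$\|\nabla X\|^2=\int\big(\langle AX,X\rangle-\ell|X|^2\big)\le\ell\int(f-1)|X|^2\le\ell\delta\|\nabla X\|^2 .$$
So $X$ is parallel, and the local quotients split into Einstein factors of dimensions $j$ and $n-j$.

By (2.1), a $j$-dimensional Kähler–Einstein metric has $|R|^2\ge\frac{2j}{j+1}\mu^2$, with equality only for constant holomorphic sectional curvature. Hence
$$f^2\ge\mu^2\Big(2-\frac2{j+1}-\frac2{n-j+1}+\frac2{n+1}\Big)\ge\mu^2c=1 .$$
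By (5.1), equality holds everywhere. So $j\in\{1,n-1\}$, and the transverse model is $\mathbb{CP}^1\times\mathbb{CP}^{n-1}$.

Otherwise Lemma 5.2 applies. Multiply (2.4) by $f^2$, integrate, and use Theorem 3.3:
$$\|f\nabla C\|^2+\tfrac12\|\nabla f^2\|^2\le m\int(f-1)f^4+\tfrac32\int f|F|^2 .$$
By (5.3), $|\nabla|F||\le2f|\nabla C|$. So by (5.2), the right side is at most
$$m\delta\|\nabla f^2\|^2+\tfrac32\|F\|^2+6\delta\|f\nabla C\|^2 .$$
Lemma 5.2 now gives
$$\Big(1-\frac1{1.03}-6\delta\Big)\|f\nabla C\|^2+\Big(\frac18-m\delta\Big)\|\nabla f^2\|^2\le0 .$$
Both coefficients are positive. Thus $f$ is constant, and either $C=0$ or $\nabla C=0$ with $f>0$.

In the second case, $F=0$ by Lemma 5.2, and $P=mf^2$ by (2.4). Theorem 3.3 gives $f\ge1$. Hence $f=1$, and equality holds in that theorem. The local quotients are then locally symmetric and have the curvature tensor of $Q^n$, so they are locally holomorphically isometric to it.

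Finally, the transverse Kähler metric determines the Sasakian structure locally. After a D-homothety the metrics are Einstein, hence analytic. A local isomorphism therefore extends to the universal covers. ∎

**Theorem 5.4.** *Let $M^{2n+1}$ be a compact Sasakian pseudo-Einstein manifold with $\rho>0$.*

1. *If $n=2$ and $[C]_3\le\kappa_2\rho$, then the conclusion of Theorem 5.3 holds, with $Q^2=\mathbb{CP}^1\times\mathbb{CP}^1$.*
2. *If $n\ge3$ and $[C]_{n+1}\le\frac2{3n}\rho$, then $C=0$.*

*Proof.* Let $\gamma=\sqrt{3/2}$ if $n=2$, and $\gamma=3/2$ otherwise. With $f=|C|$, the hypothesis is $[\gamma f]_{n+1}\le\mu$. For $w=\sqrt f$, Proposition 3.2, Lemma 2.3, (2.4) and (2.5) give
$$\frac8{n+1}\int|\nabla w|^2\le\int(\gamma f-\mu)w^2\le\frac{8(n+1)}{n(2n+1)}\int|\nabla w|^2 .$$
Since $n(2n+1)>(n+1)^2$, the function $f$ is constant, and $f\le\mu/\gamma$.

If $n\ge3$, then $f<\kappa_n\rho$, and Theorem 5.3 gives $C=0$. If $n=2$, then (2.4) gives $\nabla C=0$. The local quotients are then locally symmetric Kähler–Einstein surfaces with positive scalar curvature, so they are modelled on $\mathbb{CP}^2$ or $\mathbb{CP}^1\times\mathbb{CP}^1$. ∎

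Testing $\lambda(M)$ with a constant gives $\lambda(M)\le\rho\,\mathrm{Vol}(M)^{1/(n+1)}$. Combining Theorems 4.1, 5.3 and 5.4, we obtain the following.

**Corollary 5.5.** *Let $M$ be a compact Sasakian manifold with constant $\rho>0$. Put $\kappa=\kappa_n$ if $n=2$ or $n\ge999$, and $\kappa=\frac2{3n}$ otherwise. If*
$$\|C\|_{L^{n+1}}+\kappa\,\frac{n(n+1)k}{n+2}\|E\|_{L^{n+1}}<\kappa\,\lambda(M),$$
*then $M$ is a Sasakian space form.*

The constant $\kappa_n$ cannot be increased here. Indeed, the two nonspherical models have CR Yamabe minimizers [JL], and these are constant by Wang's uniqueness theorem [Wa]. So both models satisfy $E=0$ and $\|C\|_{L^{n+1}}=\kappa_n\lambda(M)$.

Finally, we apply Theorems 5.3 and 5.4 to the circle bundle of the canonical line bundle of a Fano manifold, which is simply connected.

**Corollary 5.6.** *Let $N$ be a compact Kähler manifold of complex dimension $n\ge2$ with $R_{i\bar j}=\delta_{i\bar j}$ in unitary frames. If*
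$$\sum|R_{i\bar jk\bar l}|^2\le3-\frac2n$$
*everywhere, then $N$ is holomorphically isometric to $\mathbb{CP}^n$, $Q^n$ or $\mathbb{CP}^1\times\mathbb{CP}^{n-1}$ with its symmetric Einstein metric.*
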